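\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Jacobi-Trudi Determinants of Large Shapes over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anzis, Chen, Gao, Kim, Li, and Patrias asked how often a Schur function $s_\lambda$ vanishes under a random homomorphism from the ring of symmetric functions to $\F_q$. We answer this question at large scale for every shape and every $q$. If $\lambda$ has $n$ distinct part sizes and is magnified by a factor tending to infinity, then the value of $s_\lambda$ converges in distribution to the determinant of a uniformly random $n\times n$ matrix. The same holds whenever the edges of the diagram tend to infinity, at arbitrary rates. We also find the limiting corank of the Jacobi-Trudi matrix, and we deduce the conjectured upper bound on the vanishing probability for all shapes with sufficiently long edges.
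\end{abstract}

\maketitle

\section{Introduction}

The ring $\Lambda$ of symmetric functions over $\Z$ is freely generated by $h_1,h_2,\ldots$. Sending these generators to independent uniform elements of $\F_q$ defines a random homomorphism $\Lambda\to\F_q$. Anzis, Chen, Gao, Kim, Li, and Patrias \cite{ACGKLP} raised the following question.

\begin{question*}
How is the image of the Schur function $s_\lambda$ distributed? In particular, what is the probability $P(s_\lambda\mapsto0)$?
\end{question*}

They proved that this probability is at least $1/q$, with equality exactly for hooks, rectangles, and staircases. They also found that it can be erratic even when $\lambda$ has only two part sizes: for $(4,4,3,3)$ the formula depends on $q$ modulo $3$. Write
\[
\gamma_n=\prod_{i=1}^n(1-q^{-i})
\]
for the probability that a uniformly random $n\times n$ matrix is invertible. Their Upper Bound Conjecture \cite[Conjecture 5.10]{ACGKLP} states that $P(s_\lambda\mapsto0)\le1-\gamma_k$ when $\lambda$ has $k$ parts.

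Rectangles correspond to Hankel matrices, whose ranks are well understood \cite{Elk,DG}. Dwivedi, Blasiak, and Grinberg \cite{DBG} treated a family of partitions whose parts form an arithmetic progression. They obtained probabilities of the form $1-\gamma_n$ and noted the unexplained agreement with random matrices. Their method applies to matrices built from Toeplitz blocks in disjoint sets of variables. For a general shape, the blocks share variables.

We show that all of these dependencies disappear at large scale, and that only the number of corners of the diagram survives. Let $M*\lambda$ be the shape obtained by replacing each box of $\lambda$ with an $M\times M$ square. The \emph{edges} of a shape are the straight segments of the southeast boundary of its diagram.

\begin{thm*}[Theorems~\ref{thm:zero} and \ref{thm:values}]
Fix $q$ and $n$. Let $\lambda$ run through shapes with $n$ distinct part sizes whose shortest edge tends to infinity. Then
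\[
P(s_\lambda\mapsto0)\longrightarrow1-\gamma_n,\qquad
P(s_\lambda\mapsto a)\longrightarrow\frac{\gamma_n}{q-1}\quad(a\ne0).
\]
In particular, for every partition $\lambda$ with $n$ distinct part sizes, the image of $s_{M*\lambda}$ converges in distribution, as $M\to\infty$, to the determinant of a uniformly random $n\times n$ matrix over $\F_q$.
\end{thm*}

The case $n=1$ follows from the formulas for rectangles in \cite[Sections 6 and 9]{ACGKLP}, so we assume $n\ge2$ from Section~\ref{sec:prelim} on. We also show that the corank of the Jacobi-Trudi matrix has a limit law, governed by a random vector bundle of rank $n+1$ on the projective line. Rectangles are thus the rank two case of a general pattern.

\begin{cor*}[Corollary~\ref{cor:upper}]
For each $q$ and $n$, the Upper Bound Conjecture holds for all shapes with $n$ distinct part sizes whose edges are sufficiently long. In particular, it holds for all sufficiently large magnifications of any partition.
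\end{cor*}

The proof gives no rate of convergence, and it does not settle the conjecture for shapes with short edges.

Our method is dynamical. In the spirit of Dani \cite{Dani}, we encode the Jacobi-Trudi matrix by a lattice over $\F_q[t]$. As the $h_i$ vary, this lattice traces a long piece of a unipotent orbit. The closest real analogue is the study of expanding translates of lines and degenerate manifolds \cite{KSSY,SY}, which rests on Ratner's theorem \cite{Rat,MT} in characteristic zero. In positive characteristic, measure rigidity has been proved for horospherical groups \cite{Moh}, for semisimple groups in large characteristic \cite{EG}, and for solvable groups containing a suitable diagonalizable element \cite{MS}. These results do not cover our situation, so we prove the special case that we need. The strategy for that step is due to Ratner and to Margulis and Tomanov.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lattices} introduces the lattice attached to a shape. In Section~\ref{sec:obs} we show that long edges rule out every algebraic obstruction to equidistribution. Section~\ref{sec:rigidity} shows that there are no other obstructions. We compute the probability of vanishing in Section~\ref{sec:zero} and treat nonzero values in Section~\ref{sec:values}. We close with a conjecture in Section~\ref{sec:remarks}.

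\section{Partitions and lattices}\label{sec:prelim}

Let $\lambda$ have $k$ parts. The Jacobi-Trudi identity states that $s_\lambda=\det J_\lambda$, where $J_\lambda=(h_{\lambda_i-i+j})_{i,j=1}^k$, $h_0=1$, and $h_r=0$ for $r<0$. From now on the $h_r$ with $r\geq1$ are independent uniform elements of $\F_q$.

\begin{defn}
Let $\nu_1<\cdots<\nu_n$ be the distinct parts of $\lambda$, and put $\nu_0=0$. Let $m_i$ be the multiplicity of $\nu_i$, and let $w_i=\nu_i-\nu_{i-1}$. We say that $\lambda$ has $n$ \emph{corners}. The numbers $m_i$ and $w_i$ are the lengths of its edges, and $L=L(\lambda)$ is the smallest of them. A sequence of shapes is \emph{growing} if each has $n$ corners and $L\to\infty$.
\end{defn}

Note that $k=\sum m_i$ and $\lambda_1=\sum w_i$. Throughout, $q$ and $n\ge2$ are fixed, and $N=n+1$.

Let $R=\F_q[t]$ and $K=\F_q((t^{-1}))$, with $|t|=q$. Let $O=\F_q[[t^{-1}]]$ and $\m=t^{-1}O$. We write $e_0,\ldots,e_n$ for the standard basis of $K^N$ and $e_0^*,\ldots,e_n^*$ for the dual basis. Vectors and matrices carry the maximum norm. Put
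\[
G=\SL_N(K),\qquad\Gamma=\SL_N(R),\qquad G_r=\{g\in G:\|g-1\|\le q^{-r}\}\quad(r\ge1).
\]
We identify $X=G/\Gamma$ with the set of \emph{lattices} $gR^N$. It has a unique $G$-invariant probability measure $\mu_X$. Stabilizers of points are discrete, so for any compact set of lattices and all large $r$, the group $G_r$ acts freely at each of its points.

By the Birkhoff--Grothendieck theorem, each $\SL_N(O)$-orbit in $X$ contains exactly one lattice $\bigoplus_i t^{-d_i}Re_i$ with $d_0\ge\cdots\ge d_n$ and $\sum d_i=0$. We call $d$ the \emph{type} of the lattices in this orbit. A lattice $\cL$ of type $d$ satisfies
\begin{equation}\label{eq:type}
\dim_{\F_q}(\cL\cap\m^N)=\sum_i\max(d_i,0).
\end{equation}
In particular, the lattices with $|\cL\cap\m^N|\le C$ form a compact set.

Finally, put
\[
\tau=e_0\otimes e_n^*,\qquad u(z)=1+z\tau,\qquad U=\{u(z):z\in K\},\qquad\sigma=\diag(t,1,\ldots,1,t^{-1}).
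\]

\section{Jacobi-Trudi lattices}\label{sec:lattices}

Define $a_1=w_1$, $b_i=a_i+m_i$, and $a_{i+1}=b_i+w_{i+1}$, so that $b_n=\lambda_1+k$. The numbers $\lambda_j+k-j$ are exactly the integers in the intervals $[a_i,b_i)$. For $f=(f_1,\ldots,f_n)\in R^n$, let $\xi(f)=\sum_it^{a_i}f_i$. The series $\beta=\sum_{r\ge0}h_rt^{-r}$ is uniformly distributed in $1+\m$.

\begin{defn}
The \emph{Jacobi-Trudi lattice} $\cL_\beta$ consists of the vectors
\[
y(p,f)=\bigl(t^kp+\beta\xi(f),\ t^{-m_1}f_1,\ \ldots,\ t^{-m_{n-1}}f_{n-1},\ t^{-b_n}\xi(f)\bigr),\qquad p\in R,\ f\in R^n.
\]
We denote its distribution by $\mu_\lambda$.
\end{defn}

The map $(p,f)\mapsto y(p,f)$ has determinant $1$, so $\cL_\beta\in X$. Let $\bar y(f)$ be the vector of the last $n$ coordinates. The last coordinate is $t^{-m_n}f_n$ plus an $O$-linear combination of the middle ones, so
\begin{equation}\label{eq:norm}
\|\bar y(f)\|=\max_{1\le i\le n}|t^{-m_i}f_i|.
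\end{equation}

\begin{ex}
The shape $(4,4,2,2)=2*(2,1)$ has two corners. Here $\xi(f)=t^2f_1+t^6f_2$ and $y(p,f)=(t^4p+\beta\xi(f),\,t^{-2}f_1,\,t^{-8}\xi(f))$.
\end{ex}

\begin{lem}\label{lem:dictionary}
The corank of $J_\lambda$ is $\dim(\cL_\beta\cap\m^N)$. Moreover, $\mu_\lambda$ is the distribution of $u(z)\cL_1$, where $z$ is uniform in the ball $|z|\le T:=q^{b_n-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:norm}, $\bar y(f)\in\m^n$ means that $\deg f_i<m_i$ for all $i$. For such $f$, the polynomial $\xi(f)$ is an arbitrary linear combination of the monomials $t^{\lambda_i+k-i}$. The first coordinate lies in $\m$ for some $p$, necessarily unique, exactly when the coefficients of $1,t,\ldots,t^{k-1}$ in $\beta\xi(f)$ vanish. The coefficient of $t^{k-j}$ in $\beta t^{\lambda_i+k-i}$ is $h_{\lambda_i-i+j}$. Hence $\cL_\beta\cap\m^N$ is the left kernel of $J_\lambda$. The second claim follows from $\cL_\beta=u((\beta-1)t^{b_n})\cL_1$.
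\end{proof}

We will need first moment bounds for $\cL_\beta$ and for its dual.

\begin{lem}\label{lem:box}
Let $c_0,\ldots,c_n\in\Z$, and suppose that $L>\max|c_i|$. The expected number of nonzero points of $\cL_\beta$ in the box $\prod_it^{c_i}\m$ is at most $q^{c_0+\cdots+c_n}$.
\end{lem}

\begin{proof}
The conditions on the last $n$ coordinates say that $\deg f_i<m_i+c_i$ for all $i$. There are $q^{k+c_1+\cdots+c_n}$ such $f$, and $f=0$ contributes only the zero vector. If $f\neq 0$, the summands of $\xi(f)$ involve disjoint sets of monomials, so $|\xi(f)|\ge q^{a_1}>q^{c_0}$. If $|\xi(f)|<q^k$, then no $p$ puts the first coordinate in $t^{c_0}\m$. If $|\xi(f)|\ge q^k$, then $\beta\xi(f)$ is uniform modulo $t^kR$. A suitable $p$ then exists with probability $q^{c_0-k}$, and it is unique.
\end{proof}

\begin{lem}\label{lem:dual}
Let $c,M\ge0$ be integers, and suppose that $L>\max(c+1,M)$. The probability that some nonzero linear functional $\phi$ satisfies $\phi(\cL_\beta)\subseteq R$, $\|\phi\|\le q^c$, and $|\phi(e_0)|\le q^{-M}$ is at most $2q^{1+n(c+1)-M}$.
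\end{lem}

\begin{proof}
Write $\phi(y(p,f))=\phi_0p+\sum_i\phi_if_i$ with $\phi_0,\ldots,\phi_n\in R$, and put $x=t^{-k}\beta\phi_0$. Then $\phi(e_0)=t^{-k}\phi_0$. By \eqref{eq:norm}, the bound on $\|\phi\|$ gives $|\phi_i-t^{a_i}x|\le q^{c-m_i}$ for $1\le i\le n$. Hence $\phi_0\ne0$, and the coefficient of $t^{-r}$ in $x$ vanishes for every $r$ in the set
\[
S=\bigcup_i\{r\in\Z:a_i<r<b_i-c\},\qquad|S|=k-n(c+1).
\]
Write $|\phi_0|=q^{k-j}$, so that $j\ge M$. For fixed $\phi_0$, the coefficient of $t^{-j}$ in $x$ is nonzero, and the later coefficients are independent and uniform. So we need $j\notin S$, and then the required coefficients vanish with probability $q^{-|S|+|S\cap[1,j]|}$. There are fewer than $q^{k-j+1}$ choices of $\phi_0$, so this value of $j$ contributes at most $q^{1+n(c+1)-j'}$, where $j'=|\{1,\ldots,j\}\setminus S|$. Different $j\notin S$ give different $j'$, and $j'\ge M$ because $a_1>M$. Summing over $j'$ proves the lemma.
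\end{proof}

\section{Obstructions to equidistribution}\label{sec:obs}

\begin{defn}
A subspace of $K^N$ is \emph{rational} for a lattice $\cL$ if it is spanned by vectors of $\cL$. A \emph{tensor} of $\cL$ is either a nonscalar endomorphism $\theta$ of $K^N$ with $\theta\cL\subseteq\cL$, or a nonzero bilinear form $B$ with $B(\cL,\cL)\subseteq R$. We call $\cL$ \emph{unobstructed} if $U$ preserves no rational subspace other than $0$ and $K^N$, and $U$ fixes no tensor of $\cL$.
\end{defn}

For a tensor $\omega$, write $u(z)\omega=\omega+z\omega_1+z^2\omega_2$. For $\rho\in q^{\Z}$, put
\[
\delta(\omega)=\max(\|\omega_1\|,\|\omega_2\|),\qquad\|\omega\|_\rho=\max(\|\omega\|,\rho\|\omega_1\|,\rho^2\|\omega_2\|).
\]
The next lemma is the main place where the geometry of the shape enters. It says that no tensor stays small along the whole orbit.

\begin{lem}\label{lem:dioph}
Every tensor $\omega$ of $\cL_\beta$ satisfies $\|\omega\|_T\ge q^{L-2}$.
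\end{lem}

\begin{proof}
Suppose that $C:=\|\omega\|_T<q^{L-2}$, and recall that $T=q^{k+\lambda_1-1}$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $R^n$. We use two facts. First, $\|\bar y(\varepsilon_i)\|\le q^{-L}$. Second,
\begin{equation}\label{eq:syz}
\xi(f)=0\ \text{ and }\ \|\bar y(f)\|\le1\quad\Longrightarrow\quad f=0,
\end{equation}
because the summands of $\xi(f)$ then involve disjoint sets of monomials.

\textbf{Case 1:} $\omega$ is an endomorphism $\theta$. Then $\theta_1=\tau\theta-\theta\tau$ and $\theta_2=-\theta_{n0}\tau$. Since $t^ke_0\in\cL_\beta$, we may write $\theta(t^ke_0)=y(p,f)$. We have
\[
|\xi(f)|=q^{k+b_n}|\theta_{n0}|\le q^{k+b_n}C/T^2=Cq^{2-\lambda_1}<1,
\]
so $\xi(f)=0$. Since $\theta_1e_n=\theta_{nn}e_0-\theta e_0$, we also have $\|\bar y(f)\|\le q^kC/T<1$. By \eqref{eq:syz}, $f=0$, so $\theta e_0=pe_0$ with $p\in R$.

Subtracting the scalar $p$, we may assume that $\theta e_0=0$. Then $\theta_1=\tau\theta$, so $\|e_n^*\theta\|\le C/T$. Write $\theta y(0,\varepsilon_i)=y(p',f')$. This vector has norm at most $Cq^{-L}<1$, and
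\[
|\xi(f')|\le q^{b_n}(C/T)q^{-L}=Cq^{1-L}<1.
\]
So $f'=0$ by \eqref{eq:syz}, and then $p'=0$. Thus $\theta=0$, which means that the original endomorphism was scalar. This is a contradiction.

\textbf{Case 2:} $\omega$ is a form $B$. Then
\[
B_1(y,y')=-y_nB(e_0,y')-y_n'B(y,e_0),\qquad B_2(y,y')=y_ny_n'B(e_0,e_0).
\]
The polynomial $B(t^ke_0,t^ke_0)$ has absolute value at most $q^{2k}C/T^2<1$, so it is zero. Hence the functional $\phi=B(t^ke_0,\cdot)$ has the form $\phi(y(p,f))=\sum_{i=1}^n\phi_if_i$ with $\phi_i\in R$. Taking $y=e_n$ in $B_1$ shows that $\phi$ has norm at most $q^kC/T=Cq^{1-\lambda_1}$ on the kernel of $e_n^*$.

For $i<n$, apply this to $f=t^{a_{i+1}-a_i}\varepsilon_i-\varepsilon_{i+1}$, which has $\xi(f)=0$ and $\|\bar y(f)\|=q^{w_{i+1}}$. We get
\[
|t^{a_{i+1}-a_i}\phi_i-\phi_{i+1}|\le Cq^{1-\lambda_1+w_{i+1}}\le Cq^{1-w_1}<1.
\]
So all of these differences vanish, and $\phi=\phi_1t^{b_n-a_1}e_n^*$. Since $\|\phi\|\le Cq^k$ and $n\ge2$, we find that $|\phi_1|\le Cq^{w_1-\lambda_1}\le Cq^{-L}<1$. Hence $B(e_0,\cdot)=0$, and in the same way $B(\cdot,e_0)=0$. The values of $B$ on the vectors $y(0,\varepsilon_i)$ are now polynomials of absolute value at most $Cq^{-2L}<1$. Thus $B=0$, a contradiction.
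\end{proof}

We pass to the limit using the linearization technique of Dani and Margulis \cite{DM}.

\begin{prop}\label{prop:limit}
Along a growing sequence of shapes, the measures $\mu_\lambda$ are tight. Every weak limit $\mu$ is $U$-invariant, satisfies the bound of Lemma~\ref{lem:box} for all boxes, and is concentrated on unobstructed lattices.
\end{prop}

\begin{proof}
Tightness follows from Lemma~\ref{lem:box} and \eqref{eq:type}, and invariance follows from Lemma~\ref{lem:dictionary}. The quantities bounded in Lemmas~\ref{lem:box} and \ref{lem:dual} are integrals of nonnegative locally constant functions, so both bounds pass to $\mu$.

A $U$-invariant subspace either lies in the kernel of $e_n^*$ or contains $e_0$. Suppose that it is rational, nonzero, and proper. In the first case, some nonzero lattice vector has last coordinate $0$. In the second, some nonzero functional in the dual lattice kills $e_0$. Letting $c_n\to-\infty$ in Lemma~\ref{lem:box} and $M\to\infty$ in Lemma~\ref{lem:dual} shows that both events are $\mu$-null.

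We now exclude fixed tensors, first endomorphisms and then forms. Let $I(\omega)$ be the characteristic polynomial of an endomorphism or the determinant of a form. It is $G$-invariant and takes countably many values on tensors of lattices. We claim that, almost surely, only finitely many $U$-fixed tensors of the kind under consideration have a given value of $I$.

The kernel of a $U$-fixed endomorphism of $\cL$ is rational and $U$-invariant. So such an endomorphism is zero or invertible. It has $e_0$ as an eigenvector, and by taking differences we see that it is determined by the eigenvalue. This proves the claim for endomorphisms. Similarly, a $U$-fixed form is nondegenerate. The ratio of two such forms is a $U$-fixed rational endomorphism, which is scalar once endomorphisms have been excluded. So at most $N$ fixed forms have a given determinant.

Fix a kind of tensor and a value of $I$, and consider only tensors with these data. For an interval $J$ and $\epsilon\ge0$, let $Z(J,\epsilon)$ be the set of lattices having a tensor with $\|\omega\|\in J$ and $\delta(\omega)\le\epsilon$. For the intervals used below and $\epsilon>0$, this set is open and closed. Let $1\le C_0\le C$ and $0<\epsilon\le1$. We claim that if $q^{L-2}>C$, then
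\begin{equation}\label{eq:linearize}
\mu_\lambda\bigl(Z([0,C_0],\epsilon)\bigr)\le2\,\mu_\lambda\bigl(Z([q^{-4}C,q^2C],\,q^2\sqrt{C\epsilon})\bigr).
\end{equation}

Suppose that $u(z_0)\cL_1$, with $|z_0|\le T$, lies in the set on the left, as witnessed by $\omega$. Let $\rho\in q^\Z$ be minimal with $\|\omega\|_\rho>C$. Then $1<\rho\le T$ by Lemma~\ref{lem:dioph}. Also $\|\omega\|_\rho\le q^2C$ and $\rho^2\epsilon>C$. For $|z|\le\rho$ it follows that
\[
\|u(z)\omega\|\le q^2C,\qquad\delta(u(z)\omega)\le q^2C/\rho\le q^2\sqrt{C\epsilon}.
\]
For any $\alpha$ in an algebraic closure of $K$, we have $|z-\alpha|\ge q^{-2}\max(\rho,|\alpha|)$ outside a fraction $q^{-3}$ of the ball $|z|\le\rho$. Factor an entry of $u(z)\omega$ that realizes $\|\omega\|_\rho$. This shows that $\|u(z)\omega\|\ge q^{-4}C$ on at least half of the ball. So at least half of the ball of radius $\rho$ about $z_0$ is carried into the set on the right of \eqref{eq:linearize}. The maximal balls obtained in this way are disjoint, which proves \eqref{eq:linearize}.

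Now let $L\to\infty$ and then $\epsilon\to0$. A lattice has finitely many tensors of bounded norm, so we obtain
\[
\mu(Z([0,C_0],0))\le2\mu(Z([q^{-4}C,q^2C],0)).
\]
By the finiteness claim above, the right side tends to $0$ as $C\to\infty$.
\end{proof}

\section{Classification of invariant measures}\label{sec:rigidity}

This section does not involve partitions, and we write $x$ for a point of $X$. Our goal is the following statement of Ratner type.

\begin{thm}\label{thm:rigidity}
Let $\mu$ be an ergodic $U$-invariant probability measure on $X$ that is concentrated on unobstructed lattices. Suppose that some compact set $\Omega$ satisfies $\mu(\sigma^M\Omega)\ge1/2$ for infinitely many $M>0$. Then $\mu=\mu_X$.
\end{thm}

Write matrices in blocks according to $K^N=Ke_0\oplus W\oplus Ke_n$, where $W$ is spanned by $e_1,\ldots,e_{n-1}$. Let $P\subset G$ be the block upper triangular group, which normalizes $U$. Let $H^\pm$ be the groups of matrices
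\[
u^+(\ell,v,z)=\begin{pmatrix}1&\ell&z\\0&1&v\\0&0&1\end{pmatrix},\qquad
u^-(\ell,v,c)=\begin{pmatrix}1&0&0\\v&1&0\\c&\ell&1\end{pmatrix},
\]
where $\ell\in W^*$ and $v\in W$. Together they generate $G$, and $H^+$ commutes with $U$. For $g\in G$, let $\low(g)=(g_{nW},g_{W0},g_{n0})$ list the blocks below the diagonal.

Let $\Sigma\subseteq G$ be the stabilizer of $\mu$. It is a closed subgroup containing $U$. Let $Q$ be the largest $K$-subspace of $W^*\oplus W$ such that $\Sigma$ contains the group $V=\{u^+(\ell,v,z):(\ell,v)\in Q,\ z\in K\}$. Put
\[
d=\dim Q,\qquad Q^-=\{(\ell,v):(\ell,-v)\in Q\},\qquad V^-=\{u^-(\ell,v,c):(\ell,v)\in Q^-,\ c\in K\}.
\]

\subsection{Nearby orbits}

Call $x$ \emph{typical} if the orbit pieces $\{u(z)x:|z|\le q^r\}$ equidistribute to $\mu$ as $r\to\infty$. Almost every point is typical, by the ergodic theorem, which here is the reverse martingale theorem. Choose a compact set $Y_0$ of typical points with $\mu(Y_0)>1-\frac1{4q}$. By Egorov's theorem, there is a compact set $Y$ with $\mu(Y)>3/4$ having the following property. For all large $r$ and all $x\in Y$, we have $u(z)x\in Y_0$ outside a fraction $\frac1{4q}$ of the ball $|z|\le q^r$.

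\begin{defn}
A \emph{direction} is a nonzero limit $(\ell,v,c)=\lim\kappa_i\low(g_i)$, where $\kappa_i\in K$, $g_i\to1$, and there are points $x_i\in Y$ with $g_ix_i\in Y$.
\end{defn}

\begin{lem}\label{lem:drift}
Let $(\ell,v,c)$ be a direction.
\begin{enumerate}
\item[(a)] If $c=0$, then $(\ell,v)\in Q^-$.
\item[(b)] If $c\ne0$, then $\Sigma$ contains an $H^+$-conjugate of $\diag(\zeta,1,\ldots,1,\zeta^{-1})$ for some $\zeta$ with $|\zeta|=q$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $|\kappa_i|\to\infty$. In terms of the entries of $g=g_i$, define
\[
\psi_i(z)=\frac{g_{00}z-g_{0n}/\kappa_i}{g_{nn}-\kappa_ig_{n0}z}.
\]
If $z_i\to z$ and $zc\ne1$, then multiplying out gives
\[
u(\kappa_i\psi_i(z_i))\,g_i\,u(-\kappa_iz_i)\longrightarrow
\varphi(z)=\begin{pmatrix}(1-zc)^{-1}&z(1-zc)^{-1}\ell&0\\0&1&-zv\\0&0&1-zc\end{pmatrix}.
\]
Call $z$ \emph{$i$-good} if both $u(\kappa_iz)x_i$ and $u(\kappa_i\psi_i(z))g_ix_i$ lie in $Y_0$. Suppose that $z_i$ is $i$-good for infinitely many $i$. By compactness there is a point $x\in Y_0$ with $\varphi(z)x\in Y_0$. Since $\varphi(z)$ normalizes $U$, the orbit of $\varphi(z)x$ equidistributes to both $\varphi(z)\mu$ and $\mu$. Hence $\varphi(z)\in\Sigma$.

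Suppose that $c=0$, and fix a ball $|z|\le q^r$. For large $i$, the map $\psi_i$ is an isometry of this ball, so at least $3/4$ of its points are $i$-good. Hence at least $3/4$ of its points are $i$-good for infinitely many $i$. The set of $z$ with $u^+(z\ell,-zv,0)\in\Sigma$ is a closed additive group, since $U\subseteq\Sigma$. It fills more than half of every such ball, so it equals $K$. This proves (a).

Suppose that $c\ne0$, and rescale so that $|c|=1$. For large $i$, the map $\psi_i$ sends the sphere $|z|=q$ into the unit ball and multiplies distances by $q^{-2}$. The points of this sphere that are not $i$-good therefore occupy at most a fraction $\frac{1+q}{4q}<\frac12$ of the ball $|z|\le q$. The sphere occupies at least half of that ball, so it contains $i$-good points. We obtain $\varphi(z)\in\Sigma$ for some $|z|=q$. Put $\zeta=1-zc$. The diagonal blocks of $\varphi(z)^{-1}$ are the distinct scalars $\zeta,1,\zeta^{-1}$, so an element of $H^+$ diagonalizes it.
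\end{proof}

\subsection{A diagonal symmetry}

We next use the hypothesis on $\Omega$. The idea is that if every direction had $c=0$, then $Y$ would be too thin to carry positive measure.

\begin{lem}\label{lem:torus}
Some direction has $c\ne0$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:drift}(a) and compactness, there is an $r$ such that
\begin{equation}\label{eq:tangent}
\operatorname{dist}(\low(g),Q^-\times0)<\|\low(g)\|
\quad\text{whenever }g\in G_r\setminus P\text{ and }x,gx\in Y.
\end{equation}
Enlarge $r$ so that $G_r$ acts freely at every point of $\Omega$.

For $M\ge r$, let $E_M$ be the group $\{g\in G_r:\|\low(g)\|\le q^{-M}\}$. The reduction of $t^M\low(g)$ modulo $\m$ is a homomorphism on $E_M$ with kernel $E_{M+1}$. By \eqref{eq:tangent}, this homomorphism takes at most $q^d$ values on the elements that carry a given point of $Y$ into $Y$. So within each $E_M$-orbit, $Y$ meets at most $q^d$ orbits of $E_{M+1}$. By induction, $Y$ is covered by $O(q^{dM})$ orbits of $E_M$.

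Let $C_M=\sigma^MG_r\sigma^{-M}$ and $D_M=C_M\cap G_r$. Then $D_M$ is the subgroup of $E_{M+r}$ defined by $|g_{n0}|\le q^{-2M-r}$, and it has index $q^M$. Hence $Y$ is covered by $O(q^{(d+1)M})$ orbits of $D_M$.

On the other hand, $V\cap D_M$ has index $q^{(d+2)M}$ in $V\cap C_M$. If $x\in\sigma^M\Omega$, then $C_M$ acts freely at $x$. So $D_Mx$ has $q^{(d+2)M}$ disjoint translates under $V$, all of the same measure, and $\mu(D_Mx)\le q^{-(d+2)M}$. We conclude that $\mu(Y\cap\sigma^M\Omega)=O(q^{-M})$. But this measure exceeds $1/4$ for infinitely many $M$.
\end{proof}

Translating $\mu$ by an element of $H^+$ preserves ergodicity and the property of being unobstructed, and we have no further use for $\Omega$. So by Lemma~\ref{lem:drift}(b) we may assume that
\[
\sigma_0=\diag(\zeta,1,\ldots,1,\zeta^{-1})\in\Sigma,\qquad|\zeta|=q.
\]
We now define $\Sigma$, $Q$, and $Y$ using this translated measure.

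\subsection{The opposite group}

The next proof is the entropy argument of \cite[Section 9]{MT}, written out for our groups.

\begin{lem}\label{lem:opposite}
We have $V^-\subseteq\Sigma$.
\end{lem}

\begin{proof}
Since $\sigma_0^{-M}u(z)\sigma_0^M\to1$, every $\sigma_0$-invariant function in $L^2(\mu)$ is $U$-invariant. So $\sigma_0$ acts ergodically. Let $\Psi$ be the conull set of points whose forward $\sigma_0$-orbit visits $Y$ with frequency greater than $1/2$.

Suppose that $x,gx\in\Psi$, where $g=u^-(\ell,v,c)$ and $(\ell,v)\ne0$. Then $\sigma_0^Mx$ and $\sigma_0^Mgx$ both lie in $Y$ for infinitely many $M$, and $\zeta^M\low(\sigma_0^Mg\sigma_0^{-M})\to(\ell,v,0)$. By Lemma~\ref{lem:drift}(a), $g\in V^-$. Thus
\begin{equation}\label{eq:leaf}
\Psi\cap H^-x\subseteq V^-x\qquad(x\in\Psi).
\end{equation}

Lift $\mu$ to a right $\Gamma$-invariant Radon measure $\hat\mu$ on $G$. For a compact open subgroup $C$, put $\nu_C(g\Gamma)=\hat\mu(Cg)$. If $C'\subseteq C$, the normalized masses of the cosets of $C'$ inside $Cg$ form a probability vector. Averaging over each $C$-orbit shows that $\int\log(\nu_C/\nu_{C'})\,d\mu$ is the mean entropy of this vector. In particular, it is finite.

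For integers $a,b\ge0$ and $1\le j\le a+b$, let $C(a,b,j)$ be the compact open group of those $g\in G$ for which the blocks of $g-1$ have norms at most
\[
\begin{pmatrix}q^{-j}&q^{-a}&q^{-2a}\\q^{-b}&q^{-j}&q^{-a}\\q^{-2b}&q^{-b}&q^{-j}\end{pmatrix}.
\]
Fix $b\geq 0$. For $a\ge1$, put
\[
C_a=C(a,b,a+b),\qquad C_a^+=C(a+1,b,a+b),\qquad C_a^-=C(a,b+1,a+b).
\]
The index of $V\cap C_a^+$ in $V\cap C_a$ is $\Delta:=q^{d+2}$, so $V$-invariance gives $\nu_{C_a}\ge\Delta\nu_{C_a^+}$. Since $C_a^-=\sigma_0C_a^+\sigma_0^{-1}$, we have
\[
\log\frac{\nu_{C_a}}{\nu_{C_a^-}}-\log\frac{\nu_{C_a}}{\nu_{C_a^+}}=\log\nu_{C_a^+}-\log\nu_{C_a^+}\circ\sigma_0^{-1}.
\]
An integrable coboundary has integral zero, by the ergodic theorem and Poincar\'e recurrence. Therefore
\begin{equation}\label{eq:entropy}
\int\log(\nu_{C_a}/\nu_{C_a^-})\,d\mu\ge\log\Delta.
\end{equation}

As $a\to\infty$, the groups $C_a$ decrease to
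\[
H_b^-=\{u^-(\ell,v,c):\|(\ell,v)\|\le q^{-b},\ |c|\le q^{-2b}\}.
\]
Moreover, $C_a^-=C_a\cap C_1^-$ and $H_{b+1}^-=H_b^-\cap C_1^-$. By martingale convergence, the probability vectors in \eqref{eq:entropy} converge almost everywhere. Their limit lists the masses that the conditional measure of $\hat\mu$ on $H_b^-g$ gives to the cosets of $H_{b+1}^-$. By \eqref{eq:leaf}, this conditional measure is carried by $(V^-\cap H_b^-)g$, which meets exactly $\Delta$ of those cosets. So the limiting entropy is at most $\log\Delta$. By \eqref{eq:entropy} and bounded convergence, equality holds almost everywhere, and each of the $\Delta$ cosets has mass $1/\Delta$.

This holds for every $b\ge0$. Hence the conditional measure on $H_0^-g$ is the Haar measure on $(V^-\cap H_0^-)g$, and $V^-\cap H_0^-\subseteq\Sigma$. Conjugating by powers of $\sigma_0$ finishes the proof.
\end{proof}

\subsection{Producing an obstruction}

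Call $g\in G$ \emph{admissible} if $gh\in V^-P$ for all $h$ in a subset of $V^-$ of positive Haar measure.

\begin{lem}\label{lem:admissible}
There are an integer $r$ and a set $Y'$ with $\mu(Y')>0$ such that every $g\in G_r$ carrying some point of $Y'$ into $Y'$ is admissible.
\end{lem}

\begin{proof}
Choose a complement $Q'$ of $Q^-$ such that the integral points of $Q^-$ and $Q'$ generate those of $W^*\oplus W$ over $O$. Let $S=\{u^-(\ell,v,0):(\ell,v)\in Q'\}$. Any direction arising from elements of $SP$ lies in $Q'\times0$, which Lemma~\ref{lem:drift}(a) forbids. So there is an $r$ such that
\begin{equation}\label{eq:transversal}
g\in G_r\cap SP\ \text{ and }\ x,gx\in Y\quad\Longrightarrow\quad g\in P.
\end{equation}

Let $V_r^-=V^-\cap G_r$. Every $g\in G_r$ factors uniquely as $\pi(g)g'p$, with $\pi(g)\in V_r^-$, $g'\in S\cap G_r$, and $p\in P\cap G_r$. The factors are rational functions of $g$ with coefficients in $O$ and unit denominators, so the factorization respects reduction modulo each $G_j$. For $j\ge r$, the group $G_j/G_{j+1}$ is central in $G_r/G_{j+1}$. It follows that $\pi(ghh')\equiv\pi(gh)h'$ modulo $G_{j+1}$ for $g\in G_r$, $h\in V_r^-$, and $h'\in V_j^-$. Thus $h\mapsto\pi(gh)$ is an isometry of $V_r^-$, and it preserves Haar measure.

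Let $Y'$ be the set of $x$ such that $h^{-1}x\in Y$ for more than half of the elements $h\in V_r^-$. By Lemma~\ref{lem:opposite} and Fubini's theorem, $\mu(Y')>0$. Suppose that $g\in G_r$ and $x,gx\in Y'$. For a set of $h$ of positive measure, both $h^{-1}x$ and $\pi(gh)^{-1}gx$ lie in $Y$. These points differ by $\pi(gh)^{-1}gh\in G_r\cap SP$. By \eqref{eq:transversal}, $gh\in\pi(gh)P$.
\end{proof}

The following calculation reflects the classical fact that irreducible groups generated by transvection subgroups are special linear or symplectic \cite{McL}.

\begin{lem}\label{lem:algebra}
If $Q\ne W^*\oplus W$, then one of the following holds.
\begin{enumerate}
\item[(a)] Some nonzero proper subspace of $K^N$ is preserved by $U$ and by all admissible elements.
\item[(b)] Some nondegenerate bilinear form is preserved up to scalars by $U$ and by all admissible elements.
\end{enumerate}
\end{lem}

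\begin{proof}
For $h=u^-(\ell,v,c)\in V^-$, put
\[
y_h=he_0=(1,v,c),\qquad\eta_h=e_n^*h^{-1}=(\ell v-c,-\ell,1).
\]
If $gh\in h'P$, then $gy_h\in Ky_{h'}$ and $\eta_hg^{-1}\in K\eta_{h'}$. A set of positive measure in $V^-\cong K^{d+1}$ is Zariski dense. So admissible elements preserve the span of all $y_h$ and the span of all $\eta_h$, and so does $U$. If either span is proper, then (a) holds. We may therefore assume that $Q^-$ projects onto both $W$ and $W^*$.

Write $U(y,\eta)=\{1+z\,y\otimes\eta:z\in K\}$ when $\eta y=0$. By Lemma~\ref{lem:opposite}, $\Sigma$ contains $hUh^{-1}=U(y_h,\eta_h)$ for all $h\in V^-$. If $\eta'y=0$ and $\eta y'\ne0$, then the commutators of $U(y,\eta)$ with $U(y',\eta')$ fill out $U(y,\eta')$.

Suppose that $(\ell_0,0)\in Q$ with $\ell_0\ne0$. Take $(\ell,v)\in Q^-$ with $\ell_0v\ne0$, and let $h=u^-(\ell,v,\ell v)$, so that $\eta_he_0=0$. The commutators of $U(e_0,\ell_0)$ with $U(y_h,\eta_h)$ show that $(\ell,0)\in Q$. Such pairs $(\ell,v)$ span $Q^-$, so $Q\supseteq W^*\oplus0$. Then $Q=W^*\oplus W$, contrary to hypothesis. In the same way, using $h=u^-(\ell,v,0)$, we see that $Q$ contains no nonzero element $(0,v_0)$. Hence $Q^-=\{(Jv,v):v\in W\}$ for an isomorphism $J\colon W\to W^*$.

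Suppose that $\ell v\ne0$ for some $(\ell,v)\in Q^-$, and again let $h=u^-(\ell,v,\ell v)$. The commutators of $U$ with $U(y_h,\eta_h)$ show that $(\ell,0)\in Q$, which we have just excluded. So $\ell v=0$ throughout $Q^-$. It follows that $\eta_h=B(y_h,\cdot)$, where
\[
B(y,y')=y_0y_n'-y_ny_0'-(Jy_W)y_W'.
\]
This form is nondegenerate and $U$-invariant. If $g$ is admissible, then $B(gy_h,g\,\cdot)$ is proportional to $B(y_h,\cdot)$ for a set of $h$ of positive measure. These $y_h$ are eigenvectors of the operator relating the forms $B(g\,\cdot,g\,\cdot)$ and $B$. They fill a set of positive measure in the hyperplane $y_0=1$, so one eigenspace is all of $K^N$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
If $Q=W^*\oplus W$, then $\Sigma$ contains $H^+$ and $H^-$, so $\mu=\mu_X$. Suppose otherwise.

Apply the ergodic theorem to the intersections of $Y'$ with the countably many orbits of the groups $G_j$. We find an unobstructed $x\in Y'$ and sequences $|z_i|\to\infty$ and $g_i\to1$ in $G_r$ such that $u(z_i)x=g_ix\in Y'$. Each $g_i$ is admissible, and $k_i=g_i^{-1}u(z_i)$ is an automorphism of the lattice $x$. In a basis of $x$, the $k_i$ are matrices over $R$.

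In case (a) of Lemma~\ref{lem:algebra}, the $k_i$ have a common nontrivial invariant subspace over $K$. So they do not generate the full matrix algebra over $\F_q(t)$. By the Jacobson density theorem, they either commute with a nonscalar endomorphism $\omega$ of $x$ or preserve a nonzero proper rational subspace. In the latter case, let $\omega$ be the wedge product of a basis of the lattice vectors in that subspace.

In case (b), each $k_i$ multiplies the form by a scalar. Taking determinants shows that this scalar is a root of unity, so it lies in $\F_q^\times$. Transforming by these scalars is a linear condition on forms that is defined over $\F_q(t)$. It has a nonzero solution over $K$, so it has a solution $\omega$ that is a tensor of $x$.

In every case, $k_i\omega\in\F_q^\times\omega$. Hence $u(z_i)\omega=g_ik_i\omega$ is bounded. Since $u(z)\omega$ is a polynomial in $z$, it is constant. Thus $U$ fixes a tensor of $x$ or preserves a nonzero proper rational subspace. This contradicts the choice of $x$.
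\end{proof}

\section{The probability of vanishing}\label{sec:zero}

\begin{thm}\label{thm:equi}
Along every growing sequence of shapes, $\mu_\lambda$ converges weakly to $\mu_X$.
\end{thm}

\begin{proof}
Let $\mu$ be a weak limit as in Proposition~\ref{prop:limit}, and decompose it into $U$-ergodic components. Almost every component is concentrated on unobstructed lattices. Let $F_M(\cL)=|\cL\cap\sigma^M\m^N|$. The bound for boxes gives $\int F_M\,d\mu\le2$ for all $M$. By Fatou's lemma, almost every component $\mu'$ has $\liminf_M\int F_M\,d\mu'<\infty$. So for a large constant $C$, the compact set $\Omega=\{F_0\le C\}$ satisfies $\mu'(\sigma^M\Omega)\ge1/2$ for infinitely many $M$. Theorem~\ref{thm:rigidity} gives $\mu'=\mu_X$, and hence $\mu=\mu_X$.
\end{proof}

For a type $d$, let $r_1,r_2,\ldots$ be the multiplicities of its distinct entries, and put
\[
\operatorname{aut}(d)=\prod_s|\GL_{r_s}(\F_q)|\prod_{i,j:\ d_i>d_j}q^{d_i-d_j+1}.
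\]
This is the number of automorphisms of the vector bundle $\bigoplus_i\mathcal O(d_i)$ on the projective line. Siegel's mass formula for bundles of rank $N$ with trivial determinant \cite{HN,GL} states, in genus zero, that
\begin{equation}\label{eq:mass}
\sum_d\frac1{\operatorname{aut}(d)}=\frac{q^{1-N^2}}{q-1}\prod_{i=2}^N\frac1{(1-q^{-i})(1-q^{1-i})}.
\end{equation}
The right side simplifies to $1/(\gamma_n|\GL_N(\F_q)|)$.

\begin{thm}\label{thm:zero}
Along every growing sequence of shapes with $n$ corners, and for every $r\ge0$,
\[
P(\operatorname{corank}J_\lambda=r)\longrightarrow\gamma_n\sum_d\frac{|\GL_{n+1}(\F_q)|}{\operatorname{aut}(d)},
\]
where the sum is over the types with $\sum_i\max(d_i,0)=r$. In particular, $P(s_\lambda\mapsto0)\to1-\gamma_n$.
\end{thm}

\begin{proof}
The lattices of type $d$ form a compact open orbit of $\SL_N(O)$, and the stabilizer of each has order $\operatorname{aut}(d)/(q-1)$. So the $\mu_X$-measure of this orbit is proportional to $1/\operatorname{aut}(d)$. By \eqref{eq:mass}, it equals $\gamma_n|\GL_N(\F_q)|/\operatorname{aut}(d)$. Now combine Theorem~\ref{thm:equi}, Lemma~\ref{lem:dictionary}, and \eqref{eq:type}. For $r=0$ the only type is $d=0$, and $\operatorname{aut}(0)=|\GL_N(\F_q)|$.
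\end{proof}

\begin{ex}
Shapes with two corners are the fattened hooks of \cite{ACGKLP}. As their four edges grow, the probability of vanishing tends to $(q^2+q-1)/q^3$. Corank one corresponds to the type $(1,0,-1)$, and its probability tends to $\gamma_2(q+1)(q^2+q+1)/q^4$.
\end{ex}

\begin{cor}\label{cor:upper}
There is a constant $L_0=L_0(n,q)$ such that every shape $\lambda$ with $n$ corners, $k$ parts, and $L(\lambda)\ge L_0$ satisfies
\[
P(s_\lambda\mapsto0)<1-\gamma_{n+1}\le1-\gamma_k.
\]
\end{cor}

\begin{proof}
We have $\gamma_{n+1}<\gamma_n$, so infinitely many exceptions with $L\to\infty$ would contradict Theorem~\ref{thm:zero}. Also $k\ge nL\geq n+1$ once $L\ge2$.
\end{proof}

\section{Distribution of nonzero values}\label{sec:values}

The lattice $\cL_\beta$ determines whether $s_\lambda$ vanishes, but it does not determine its value. To record the value, we use the standard determinant line of a lattice (compare \cite{ADK}). Below, $\det E$ denotes the top exterior power of a finite-dimensional $\F_q$-vector space $E$.

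Let $A_r=t^r\m^N$. For a lattice $\cL$ and large $r$, we have $\cL+A_r=K^N$ and $\dim(\cL\cap A_r)=rN$. Then $(\cL\cap A_{r+1})/(\cL\cap A_r)=A_{r+1}/A_r$, which has the ordered basis $t^re_0,\ldots,t^re_n$. These bases identify the lines $\det(\cL\cap A_r)$ for all large $r$.

\begin{defn}
An \emph{orientation} of $\cL$ is a nonzero element of this common line. Let $\tilde X$ be the set of oriented lattices. For an oriented lattice, let $D\in\F_q$ be the determinant of the map $\cL\cap A_r\to A_r/A_0$, for large $r$.
\end{defn}

The group $\SL_N(O)$ preserves each $A_r$ and acts on $A_{r+1}/A_r$ with determinant $1$, so it acts on $\tilde X$. We topologize $\tilde X$ so that the orbits of this action are open and carry the quotient topology. Then $\tilde X\to X$ is a covering with group $\F_q^\times$. The function $D$ is locally constant, and rescaling the orientation by $c$ multiplies it by $c$. Let $\tilde\mu_X$ be the $\F_q^\times$-invariant lift of $\mu_X$.

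Every $g\in G$ lifts to $\tilde X$. Choose a compact open $\F_q$-subspace $A$, an integer $r$ with $A+gA\subseteq A_r$, and generators of $\det(A_r/A)$ and $\det(A_r/gA)$. When $\cL+A=K^N$, these generators identify the orientation lines of $\cL$ and $g\cL$ with $\det(\cL\cap A)$ and $\det(g\cL\cap gA)$. The latter two lines are identified by $g$. Enlarging $A$ or $r$, or changing the generators, alters this rule by a scalar that does not depend on $\cL$. So $g$ has $q-1$ \emph{lifts} $\tilde g$, which differ by elements of $\F_q^\times$. They are homeomorphisms that commute with $\F_q^\times$ and preserve $\tilde\mu_X$, and a product of lifts is a lift of the product.

\begin{lem}\label{lem:orient}
The lattices $\cL_\beta$ can be oriented so that $D=s_\lambda$ and, for each $|z|\le T$, the distribution of the oriented lattice is invariant under some lift of $u(z)$.
\end{lem}

\begin{proof}
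Let $\bar\cL=\{\bar y(f):f\in R^n\}$. For $A=t^{r'}\m\oplus t^r\m^n$ with $r'\ge r\ge k$, there is an exact sequence
\[
0\to t^kR\cap t^{r'}\m\to\cL_\beta\cap A\to\bar\cL\cap t^r\m^n\to0.
\]
Its outer terms do not depend on $\beta$. This identifies the orientation lines of all the $\cL_\beta$, compatibly with enlarging $A$. We orient them by one common generator. If $r'$ is large, then $u(z)$ preserves $A$ and induces the identity on the outer terms. So one lift of $u(z)$ respects all of the chosen orientations.

Now take $r=r'=k$. The map $\cL_\beta\cap A_k\to A_k/A_0$ is block triangular. One diagonal block is the map $\bar\cL\cap\m^n\to t^k\m/\m$, which is $J_\lambda$ by the proof of Lemma~\ref{lem:dictionary}. The other is an isomorphism that does not depend on $\beta$. Hence $D$ is a nonzero constant multiple of $s_\lambda$, and we rescale the generator to make the constant $1$.
\end{proof}

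\begin{thm}\label{thm:values}
Along every growing sequence of shapes with $n$ corners, $P(s_\lambda\mapsto a)\to\gamma_n/(q-1)$ for every $a\in\F_q^\times$.
\end{thm}

\begin{proof}
Let $\tilde\mu$ be a weak limit of the distributions in Lemma~\ref{lem:orient}. By Theorem~\ref{thm:zero}, it suffices to show that $\tilde\mu$ is invariant under $\F_q^\times$. It projects to $\mu_X$ by Theorem~\ref{thm:equi}, so it has a bounded density with respect to $\tilde\mu_X$. Each $u(z)$ has only finitely many lifts, so one of them preserves $\tilde\mu$.

Suppose that the density has a nonzero component $F$ on which $\F_q^\times$ acts by a character $\chi$. Normalize it so that $\|F\|_2=1$, and put $\Phi(g)=|\langle\tilde gF,F\rangle|$. This does not depend on the lift. It is continuous in $g$, because $\SL_N(O)$ is open and acts continuously. The set $S=\{g:\Phi(g)=1\}$ is the stabilizer of the line $\mathbb CF$. It contains $U$, and $\Phi$ is invariant under $S$ on both sides.

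For $c\in K^\times$ and $z=(1-t^{-1})/c$, we have
\[
u(tz)\,u^-(0,0,c)\,u(-z)\longrightarrow\sigma\qquad\text{as }c\to0.
\]
Hence $\Phi(\sigma)=\Phi(1)$, so $\sigma\in S$. Conjugation by powers of $\sigma$ or $\sigma^{-1}$ contracts each element of $H^\pm$ to $1$, so $H^\pm\subseteq S$. Thus $S=G$, and every commutator of lifts fixes $F$.

Take $g=\diag(t,t^{-1},1,\ldots,1)$ and $g'=\diag(c,1,c^{-1},1,\ldots,1)$ with $c\in\F_q^\times$. These elements commute. A lift of $g$ is defined using a generator of $\det(A_{r+1}/gA_r)$. The first three coordinates contribute dimensions $0$, $2$, and $1$ to this quotient, so $g'$ multiplies the generator by $c^{-1}$. The commutator of the lifts of $g$ and $g'$ is therefore the scalar $c^{\pm1}$. Hence $\chi(c)=1$ for all $c$, and the density is $\F_q^\times$-invariant.
\end{proof}

\section{Remarks and a conjecture}\label{sec:remarks}

The hypothesis on the edges cannot be dropped. The staircase $(n,n-1,\ldots,1)$ has $n$ corners and vanishes with probability exactly $1/q$ \cite[Theorem 6.5]{ACGKLP}, while the probability for its magnifications tends to $1-\gamma_n$. Among the three families that attain $1/q$, only rectangles keep this property under magnification.

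Our proof needs the number of corners to be fixed, because it sets the dimension of the space of lattices. We expect the following when the number of corners grows, but we have not proved it.

\begin{conjecture}
Fix $q$. Suppose that, for every $e\ge1$, the number of boxes of $\lambda$ with hook length $e$ tends to infinity. Then $P(s_\lambda\mapsto0)\to1-\prod_{i\ge1}(1-q^{-i})$.
\end{conjecture}

\end{document}
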